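\documentclass[12pt]{article}
\usepackage{amsmath, amsfonts, amssymb, latexsym}
\usepackage{hyperref}
\hypersetup{colorlinks,citecolor=blue,linkcolor=blue}

\title{The fundamental dimension of a movable continuum is cohomological}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcounter{definitionnum}
\newenvironment{definition}{\addvspace{12pt}\refstepcounter{definitionnum}
\noindent{\bf Definition \arabic{definitionnum}.}}{\par\addvspace{12pt}}
\newenvironment{proof}{\addvspace{12pt}\noindent{\bf Proof:}}{
$\Box$\par\addvspace{12pt}}

\DeclareMathOperator{\Fd}{Fd}
\DeclareMathOperator{\cd}{cd}
\newcommand{\Z}{\mathbb Z}

\begin{document}
\maketitle

\begin{abstract}
Suppose $X$ is a movable continuum. We prove that the fundamental (or shape) dimension $\Fd(X)$ is the top degree in which $X$ has non-zero \v Cech cohomology with local coefficients. Consequently $\Fd(X\times S^1)=\Fd(X)+1$, and $X$ has the shape of a plane continuum exactly when this cohomology vanishes above degree 1. Nowak obtained the product formula for continua of fundamental dimension other than 2, and Spie\.z showed that in dimension 2 it fails for general continua. The missing case is settled here by a form of Stallings' theorem for endomorphisms: if an endomorphism of a finitely presented group is zero on second cohomology for all coefficients, then one of its powers has free image.
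\end{abstract}

\section{Introduction}

Our subject is a question from the early years of shape theory (it goes back to K. Borsuk): does the equality $\Fd(X\times S^1)=\Fd(X)+1$ hold for a continuum $X$? Write $X$ as the inverse limit of finite connected complexes $X_i$ with bonding maps $p_{ij}:X_j\to X_i$. The {\it fundamental dimension} $\Fd(X)$ is the least $n$ such that for every $i$, some $p_{ij}$ can be deformed into the $n$-skeleton of $X_i$. S. Nowak \cite{N81} compared it with a cohomological invariant $c(X)$. This is the least $n$ such that for every $i$, some $p_{ij}$ is zero on cohomology above degree $n$, for all local coefficients. He deduced that the answer is yes when $\Fd(X)\ne 2$. S. Spie\.z \cite{Sp79} found a continuum with $\Fd(X\times S^1)=\Fd(X)=2$ (see also \cite{Sp83}). By J. Stallings' theorem \cite{St68} on groups of cohomological dimension 1, no polyhedron behaves in this way.

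Between polyhedra and arbitrary continua lie Borsuk's movable continua \cite{B69}, the class in which shape theory is expected to resemble ordinary homotopy theory. To our knowledge the question has remained undecided for this class. We answer it by proving:

\begin{theorem}\label{Main}
Suppose $X$ is a movable continuum. Then $\Fd(X)=c(X)$.
\end{theorem}

We do not assume that $\Fd(X)$ is finite, and movability is meant in the unpointed sense. In the next result, dimension 2 is no longer an exception.

\begin{corollary}\label{Cor}
Suppose $X$ is a movable continuum.

(1) If $M$ is a closed connected triangulated $m$-manifold, then $\Fd(X\times M)=\Fd(X)+m$.

(2) The following are equivalent: $X$ has the shape of a plane continuum; $c(X)\leq 1$; $\Fd(X\times S^1)\leq 2$.
\end{corollary}

The closest earlier result is the following.

\begin{theorem}\label{Nowak} (Nowak, \cite{N81})
If $X$ is a continuum and $\Fd(X)$ is finite, then $c(X)\leq \Fd(X)\leq \max\{2,c(X)\}$.
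\end{theorem}

What is new in Theorem \ref{Main} is the case $c(X)=1$. The other cases use only obstruction theory, as in \cite{N81}, and we include them for completeness. When $c(X)=1$ one would like to apply Stallings' theorem, but no group of cohomological dimension 1 is at hand. There are only homomorphisms that kill second cohomology, and such a homomorphism need not factor through a free group (see Remark \ref{Ex}). Movability allows us to turn one of these homomorphisms into an endomorphism. Most of our effort goes into the following theorem.

\begin{theorem}\label{Endo}
Suppose $G$ is a finitely presented group and $\phi:G\to G$ is an endomorphism such that $\phi^\ast:H^2(G;B)\to H^2(G;\phi^\ast B)$ is zero for every $\Z G$-module $B$. Then $\phi^k(G)$ is a free group for all large $k$.
\end{theorem}

The group to be understood is $A=G/\bigcup_k\ker\phi^k$. It is finitely generated, but there is no evident reason for it to be finitely presented. The hypothesis bounds its homological dimension by 1, and says nothing directly about its cohomological dimension. P. Kropholler, P. Linnell and W. L\"uck \cite{KLL} prove that a group of homological dimension 1 is locally free provided it satisfies the Atiyah conjecture. The groups arising from continua are arbitrary, so we cannot assume that von Neumann dimensions are integers. Instead we observe that the pullbacks of a fixed cocycle may have very large supports, but each support meets a bounded number of its own translates. This gives all the discreteness we need.

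Three of our tools are borrowed. Using von Neumann dimension to control splittings is an idea of Linnell \cite{L83}. Passing to a counterexample of least rank and applying Grushko's theorem is a device of P. Scott \cite{Sc73}. Our trees come from the work of W. Dicks and M. Dunwoody \cite{DD}.

Section \ref{CorP} derives Corollary \ref{Cor} from Theorem \ref{Main}. Section \ref{Mov} contains the necessary shape theory and obstruction theory, along with an example showing that movability is needed. In Section \ref{Crit} we introduce critical groups and prove two lemmas about their cocycles. These are combined in Section \ref{ThinS} to give a vanishing theorem for pullbacks. Theorem \ref{Endo} is proved in Section \ref{T2} and Theorem \ref{Main} in Section \ref{T1}.

\section{The Proof of Corollary \ref{Cor}}\label{CorP}

Besides Theorem \ref{Main}, we need two known facts about plane continua.

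\begin{theorem}\label{Plane} (Borsuk \cite{B75}; A. Trybulec \cite{T73})
Every plane continuum has fundamental dimension $\leq 1$. Every movable continuum of covering dimension $\leq 1$ has the shape of a plane continuum.
\end{theorem}

We begin with part (1). The space $X\times M$ is the inverse limit of the $X_i\times M$. If $p_{ij}$ deforms into the $n$-skeleton of $X_i$, then $p_{ij}\times id$ deforms into the $(n+m)$-skeleton of $X_i\times M$. Hence $\Fd(X\times M)\leq \Fd(X)+m$.

Now suppose $\Fd(X\times M)\leq N$. Given $i$, choose $j$ so that $p_{ij}\times id$ deforms into the $N$-skeleton. Let $v$ be the class in $H^m(M)$, with coefficients in the orientation system, that takes the value 1 on the fundamental class $[M]$. If $l>N-m$ and $u\in H^l(X_i;B)$ for some local system $B$, then
$$p_{ij}^\ast u\times v=(p_{ij}\times id)^\ast(u\times v)=0.$$
The slant product with $[M]$ gives $p_{ij}^\ast u=0$. Since $p_{ij}^\ast$ is non-zero in degree 0, we have $N\geq m$ and $c(X)\leq N-m$. By Theorem \ref{Main}, $\Fd(X)\leq N-m$.

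We turn to part (2). By Theorem \ref{Main} and part (1), each of the last two conditions says that $\Fd(X)\leq 1$. By Theorem \ref{Plane}, the first condition implies this. Conversely, suppose $\Fd(X)\leq 1$. After passing to a subsequence, each $p_{i,i+1}$ is homotopic to a map $g_i$ into the 1-skeleton $X_i^1$. The graphs $X_i^1$, with the restrictions of the $g_i$ as bonding maps, form an inverse sequence isomorphic in pro-homotopy to the sequence of the $X_i$. Its limit is a continuum of covering dimension $\leq 1$ with the shape of $X$. Movability is a shape invariant, so Theorem \ref{Plane} finishes the proof.

\section{Movability and Fundamental Dimension}\label{Mov}

We follow the book of S. Marde\v si\'c and J. Segal \cite{MS} for shape theory. A {\it continuum} is a non-empty compact connected metric space. All of our complexes are CW complexes that can be triangulated, and $Q^n$ is the $n$-skeleton of $Q$.

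\begin{definition}
Suppose $f:P\to Q$ is a map of finite connected complexes. We write $\cd(f)\leq n$ if $f^\ast:H^l(Q;B)\to H^l(P;f^\ast B)$ is zero for all $l>n$ and all local systems $B$ on $Q$.
\end{definition}

This condition depends only on the free homotopy class of $f$. It holds if $f$ deforms into $Q^n$, and it holds for a composite if it holds for either factor.

\begin{definition}\label{Defs}
Suppose the continuum $X$ is the inverse limit of finite connected complexes $X_i$ with bonding maps $p_{ij}:X_j\to X_i$ $(j\geq i)$.

(1) $\Fd(X)\leq n$ if for each $i$ there is $j$ such that $p_{ij}$ is homotopic to a map into $X_i^n$.

(2) $c(X)\leq n$ if for each $i$ there is $j$ such that $\cd(p_{ij})\leq n$.

(3) $X$ is {\it movable} if for each $i$ there is $j$ such that for every $k\geq j$, some map $r:X_j\to X_k$ satisfies $p_{ik}r\simeq p_{ij}$.
\end{definition}

Every continuum is such a limit. The three conditions are invariant under isomorphism in pro-homotopy, so they depend only on the shape of $X$. For the agreement of (1) and (3) with Borsuk's original definitions, see Chapter II of \cite{MS}. Clearly $c(X)\leq \Fd(X)$.

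\begin{remark}
Let $C_\ast$ be the cellular chain complex of the universal cover of $X_i$. Every class in $H^l(X_i;B)$ is obtained, by a change of coefficients, from the class of the projection $C_l\to C_l/\partial C_{l+1}$. If this one class dies in $X_j$, then all classes of degree $l$ do. Hence $c(X)\leq n$ if and only if the \v Cech cohomology of $X$ vanishes above degree $n$ for every local system induced from some $X_i$.
\end{remark}

The next lemma contains all of the obstruction theory that we use.

\begin{lemma}\label{Obs}
Suppose $f:P\to Q$ is a cellular map of finite connected complexes, $\cd(f)\leq l-1$, and $Z$ is a connected complex.

(a) If $2\leq n<l$ and $g:Q\to Z$ takes $Q^{l-1}$ into $Z^n$, then $gf$ is homotopic to a map taking $P^l$ into $Z^n$.

(b) If $l\geq 2$ and $g,h:Q\to Z$ are homotopic on $Q^{l-1}$, then $gf$ and $hf$ are homotopic on $P^l$.
\end{lemma}
\begin{proof}
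In (a) we have $\pi_1(Z^n)=\pi_1(Z)$ and $l\geq 3$, so $\pi_l(Z,Z^n)$ is a local system of abelian groups on $Z$. The obstruction to deforming $g$ so that it takes $Q^l$ into $Z^n$ is a class in $H^l(Q;g^\ast\pi_l(Z,Z^n))$. In (b), the given homotopy determines an obstruction class in $H^l(Q;g^\ast\pi_l(Z))$. Both classes are natural for cellular maps (see Chapter VI of \cite{W}). So in each case the obstruction on $P$ lies in the image of $f^\ast$, and is zero.
\end{proof}

\begin{remark}\label{Ex}
Movability cannot be dropped from Theorem \ref{Main} or Corollary \ref{Cor}(1), even if all bonding maps are onto on fundamental groups.
\end{remark}

The phenomenon is due to Spie\.z \cite{Sp79}; here is a short example. In the free group $F$ on $a$ and $b$, let $r_1=[a,b]$. Given $r_i\neq 1$, pick $g\in\{a,b\}$ that does not commute with $r_i$, and let
$$r_{i+1}=r_i\,(gr_ig^{-1})\,r_i^{-1}\,(gr_i^{-1}g^{-1})\ne 1.$$
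Let $X_i$ be the presentation complex of $\langle a,b\mid r_i\rangle$. The displayed product defines a map $p_{i,i+1}:X_{i+1}\to X_i$ extending the identity of the 1-skeleton. On the chains of the universal covers, it sends a 2-cell to a chain of the form $\sigma+g\sigma-\sigma-g\sigma=0$. Hence $\cd(p_{i,i+1})\leq 1$ and $\cd(p_{i,i+1}\times id_{S^1})\leq 2$. The limit $X$ therefore has $c(X)\leq 1$, and Lemma \ref{Obs}(a) gives $\Fd(X\times S^1)\leq 2$.

Suppose some $p_{1j}$ deforms into $X_1^1$. Then $\pi_1(X_j)$ has a free quotient that maps onto $\pi_1(X_1)=\Z^2$. This quotient has rank 2, which is impossible since $F$ is Hopfian and $r_j\neq 1$. So $\Fd(X)=2$.

\section{Cocycles and Critical Groups}\label{Crit}

We first recall how finitely supported cocycles correspond to derivations. Suppose $K$ is a finite connected complex, $A$ is a group and $\psi:\pi_1(K)\to A$ is a homomorphism. Let
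$$Y(K,\psi)=A\times_{\pi_1(K)}\tilde K.$$
This is a cover of $K$ on which $A$ acts freely with quotient $K$. Each of its components is the regular cover of $K$ corresponding to $\ker\psi$. The stabilizer in $A$ of a component is the deck group of that component.

Let $\pi_1(K)$ act on $\Z A$ by left multiplication through $\psi$. For $g\in\pi_1(K)$, let $\gamma_g$ be the lift, at the base vertex of $Y(K,\psi)$, of an edge loop representing $g$. A finitely supported integral 1-cocycle $w$ on $Y(K,\psi)$ determines the derivation
$$d_w(g)=\sum_{a\in A}w(a^{-1}\gamma_g)\,a,\qquad d_w(gh)=d_w(g)+\psi(g)d_w(h).$$
The assignment $w\mapsto d_w$ induces the usual isomorphism
$$H^1_c(Y(K,\psi);\Z)\cong H^1(\pi_1(K);\Z A)$$
(compare \S VIII.7 of \cite{Br}). Three properties can be read from the formula.

{\bf (i)} If $f:L\to K$ induces $\lambda$ on fundamental groups, then $f$ lifts to a proper $A$-equivariant map $Y(L,\psi\lambda)\to Y(K,\psi)$. Pulling back by this map corresponds to $\lambda^\ast$.

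{\bf (ii)} If $\psi$ is onto and $w$ vanishes on every loop, then $d_w$ factors through a derivation $A\to \Z A$.

{\bf (iii)} If $\eta:A\to A'$ is onto, then summing $w$ over the fibers of $Y(K,\psi)\to Y(K,\eta\psi)$ corresponds to composing $d_w$ with $\Z A\to\Z A'$.

\medskip

The {\it rank} of a group is its least number of generators.

\begin{definition}
A finitely generated group $H$ is {\it critical} if $H$ is not free, but every subgroup of $H$ of smaller rank is free.
\end{definition}

A finitely generated group that is not free contains a critical subgroup: take a non-free subgroup of least rank. A critical group of rank 1 is finite cyclic. A critical group of rank $\geq 2$ is torsion free, since its cyclic subgroups are free.

For each critical group $H$ of rank $r$ we fix the following notation. Let $F_r$ be free on $y_1,\ldots,y_r$, choose an epimorphism $F_r\to H$, and list the non-trivial elements of its kernel as $\rho_1,\rho_2,\ldots$. For $j\geq 1$, let $L_j$ be the presentation complex of $\langle y_1,\ldots,y_r\mid \rho_1,\ldots,\rho_j\rangle$. Let $\theta_j:\pi_1(L_j)\to H$ be the natural epimorphism and let $\hat L_j=Y(L_j,\theta_j)$. All of the $\hat L_j$ have the same 1-skeleton, a Cayley graph of $H$.

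The first lemma says that for large $j$, a cocycle on $\hat L_j$ that detects a loop must detect many translates of it. Its last step is the familiar uncertainty inequality for group algebras.

\begin{lemma}\label{Few}
Suppose $H$ is critical and $D\geq 1$ is an integer. For all sufficiently large $j$ the following holds. If $\xi\in H^1_c(\hat L_j;\Z)$ and $\gamma$ is a loop in $\hat L_j$, then the set $\{h\in H:\xi(h\gamma)\neq 0\}$ is either empty or has more than $D$ elements.
\end{lemma}
\begin{proof}
The square summable 1-cochains of the Cayley graph form the Hilbert $H$-module $\ell^2(H)^r$. Let $V_j$ be the closed invariant subspace of those that are cocycles on $\hat L_j$. The $V_j$ decrease, and their intersection $V_\infty$ consists of the cochains that vanish on all loops. We use additivity and continuity of von Neumann dimension (Theorem 1.12 of \cite{Lu}). By continuity, for all large $j$,
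$$\dim V_j-\dim V_\infty<1/D.$$

Fix such a $j$. We may assume $\gamma$ is an edge loop, and we represent $\xi$ by a finitely supported cellular cocycle $w\in V_j$. Define $E:V_j\to\ell^2(H)$ by $E(v)(h)=v(h\gamma)$. This operator is bounded and equivariant, and it kills $V_\infty$. So the closure $U$ of its image satisfies $\dim U<1/D$.

Suppose $x=E(w)$ is non-zero and has at most $D$ points in its support. Choose $h$ with $|x(h)|$ maximal, let $\delta_h$ be the corresponding unit vector, and let $P$ be the orthogonal projection onto $U$. Since $P$ is equivariant and $x\in U$,
$$\dim U=\langle P\delta_h,\delta_h\rangle=\|P\delta_h\|^2\geq \frac{|x(h)|^2}{\|x\|^2}\geq \frac 1D.$$
This is a contradiction.
\end{proof}

For the second lemma we need the Almost Stability Theorem. Two functions are {\it almost equal} if they differ at only finitely many points.

\begin{theorem}\label{AST} (\cite{DD}, Theorem III.8.5)
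Suppose a group $\Gamma$ acts on a set $E$ with finite stabilizers, and $V$ is a $\Gamma$-invariant almost equality class of functions $E\to\Z$. Then $V$ is the vertex set of a tree on which $\Gamma$ acts without inversions and with finite edge stabilizers.
\end{theorem}

Any derivation $d:\Gamma\to\Z\Gamma$ has the form $d(g)=gu-u$ for some function $u:\Gamma\to\Z$. The almost equality class $u+\Z\Gamma$ is then invariant. If $x\in\Z\Gamma$ and $g$ fixes $u+x$, then $d(g)=x-gx$. So Theorem \ref{AST} provides a $\Gamma$-tree with finite edge stabilizers such that $d$ is inner on every vertex stabilizer.

\begin{lemma}\label{Cut}
Suppose $H$ is critical of rank $r\geq 2$, and $F_r\to\Gamma\to H$ are epimorphisms, the first of which is not injective. Then the map $H^1(\Gamma;\Z\Gamma)\to H^1(\Gamma;\Z H)$ is zero.
\end{lemma}
\begin{proof}
Let $d:\Gamma\to\Z\Gamma$ be a derivation and let $\bar d$ be its projection to $\Z H$. Since $\Gamma$ is finitely generated, the tree just described has an invariant subtree with finite quotient. So $\Gamma$ is the fundamental group of a finite graph of groups with finite edge groups, and $d$ is inner on each vertex group $\Gamma_v$. Let $t_1,\ldots,t_s$ be the stable letters for a choice of maximal tree, and let $H_v$ be the image of $\Gamma_v$ in $H$.

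The edge groups die in the torsion free group $H$. Hence $\Gamma\to H$ factors through an epimorphism of $\Gamma$ onto the free product
$$\Lambda=(\ast_v H_v)\ast F(t_1,\ldots,t_s).$$
The epimorphisms $F_r\to \Lambda\to H$ show that $\Lambda$ has rank $r$. By Grushko's theorem,
$$r=s+\sum_v \hbox{rank}(H_v).$$

If every $H_v$ has rank $<r$,  then every $H_v$ is free, and $\Lambda$ is free of rank $r$. Then $F_r\to\Lambda$ is an isomorphism, although it factors through the non-injective map $F_r\to\Gamma$. So instead one group $H_{v_0}$ has rank $r$, all other $H_v$ are trivial, and $s=0$.

Subtract an inner derivation from $\bar d$ so that it vanishes on $\Gamma_{v_0}$. For $v\ne v_0$, the group $\Gamma_v$ acts trivially on $\Z H$ and $\bar d$ is inner on $\Gamma_v$, so $\bar d$ vanishes on $\Gamma_v$ too. As $s=0$, the vertex groups generate $\Gamma$, and $\bar d=0$.
\end{proof}

\section{Pullbacks of a Fixed Cocycle}\label{ThinS}

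The theorem of this section does not involve endomorphisms, and the group $A$ in it is arbitrary. The essential point is that $j$ is chosen before $\lambda$.

\begin{theorem}\label{Thin}
Suppose $G$ is a finitely presented group, $\psi:G\to A$ is a homomorphism, $\omega\in H^1(G;\Z A)$, and $H$ is a critical group. For all sufficiently large $j$ the following holds. If $\lambda:\pi_1(L_j)\to G$ is a homomorphism with $\ker(\psi\lambda)=\ker\theta_j$, then $\lambda^\ast\omega=0$.
\end{theorem}
\begin{proof}
If $H$ has rank 1, then for large $j$ the group $\pi_1(L_j)$ is finite, and $H^1(\pi_1(L_j);\Z A)=0$. So we assume $H$ has rank $r\geq 2$. We may also assume $\omega\neq 0$.

Let $K$ be a finite simplicial complex with $\pi_1(K)=G$ and let $Y=Y(K,\psi)$. Represent $\omega$ by a finitely supported simplicial cocycle $w$ on $Y$. Let $W$ be the finite graph formed by the edges on which $w$ is non-zero, and let
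$$\Sigma=\{a\in A: aW\cap W\neq\emptyset\}.$$
This set is finite and symmetric, and it contains 1. Write $\Sigma^2$ for the set of products of two elements of $\Sigma$.

For $S\subset\Sigma$, let $\Delta_S$ be the graph with vertex set $A$ and with an edge $(a,s)$ from $a$ to $as$ for each $a\in A$ and $s\in S$. The rational 1-cochains of $\Delta_S$ supported on the edges in $\Sigma^2\times S$ form a finite dimensional vector space. Those that vanish on all closed edge paths of length $\leq m$ form a subspace, which decreases with $m$ and so is eventually constant. There are only finitely many choices of $S$. Hence there is an integer $m\geq 2$ such that:

\medskip

\noindent $(\ast)$ {\it If $S\subset \Sigma$, and a 1-cochain of $\Delta_S$ supported on $\Sigma^2\times S$ vanishes on all closed edge paths of length $\leq m$, then it vanishes on all closed edge paths.}

\medskip

Let $j$ be any integer for which Lemma \ref{Few} holds with $D=m|\Sigma|$, and write $L=L_j$. Suppose $\lambda$ is as in the theorem. Since $L$ is 2-dimensional, $\lambda$ is induced by a map $L\to K$. We may take this map to be simplicial on some triangulation of $L$. Let $Y'=Y(L,\psi\lambda)$ and let $f:Y'\to Y$ be the proper equivariant simplicial lift from (i). By the hypothesis on kernels, each component of $Y'$ is a copy of $\hat L_j$. We must show that $f^\ast w$ is trivial in $H^1_c(Y';\Z)$.

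The edges on which $f^\ast w$ is non-zero form a finite graph. Let $C$ be a component of this graph, and let $z$ be the cochain equal to $f^\ast w$ on the edges of $C$ and zero elsewhere. Any two edges of a triangle share a vertex, so $z$ is a cocycle. Since $f^\ast w$ is a finite sum of such cocycles, it suffices to show that $z$ is trivial in $H^1_c(Y';\Z)$. Let $\hat L$ be the component of $Y'$ containing $C$. We identify its stabilizer in $A$ with $H$.

We have no bound on the size of $C$. But $f(C)\subset W$ and $f$ is equivariant, so
$$S=\{a\in A: aC\cap C\ne\emptyset\}\subset\Sigma.$$
The rest of the argument has three steps.

\medskip

\noindent {\bf Step 1.} {\it The cocycle $z$ vanishes on every loop that lies in a union of at most $m$ translates of $C$.}

\medskip

Suppose $\gamma$ is an edge loop in $\bigcup_{b\in\Omega}bC$, where $\Omega\subset A$ and $|\Omega|\leq m$. We may assume $\gamma$ lies in $\hat L$. If $h\in H$ and $z(h\gamma)\neq0$, then $hbC$ meets $C$ for some $b\in\Omega$, so $h\in S\Omega^{-1}$. This set has at most $m|\Sigma|=D$ elements. By Lemma \ref{Few} there is no such $h$. In particular $z(\gamma)=0$.

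\medskip

\noindent {\bf Step 2.} {\it The cocycle $z$ vanishes on every loop in the graph $Z=\bigcup_{a\in A}aC$.}

\medskip

Fix a vertex $v$ of $C$. For each $s\in S$, choose an edge path $\tau_s$ from $v$ to $sv$ in the connected graph $C\cup sC$. Define a 1-cochain $\kappa$ on $\Delta_S$ by
$$\kappa(a,s)=z(a\tau_s).$$
If $\kappa(a,s)\ne 0$, then $aC$ or $asC$ meets $C$, and so $a\in\Sigma^2$. A closed edge path of length $\leq m$ in $\Delta_S$ has at most $m$ distinct vertices. The corresponding paths $a\tau_s$ form a loop in at most $m$ translates of $C$. By Step 1 and $(\ast)$, the cochain $\kappa$ vanishes on all closed edge paths of $\Delta_S$.

For a vertex $y$ of $aC$, let $u_a(y)$ be the value of $z$ on an edge path in $aC$ from $av$ to $y$. By Step 1 this does not depend on the path. If $y$ lies in both $aC$ and $asC$, then Step 1, applied to these two translates, gives
$$u_a(y)-u_{as}(y)=\kappa(a,s).$$

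Now let $\gamma$ be an edge loop in $Z$. With indices read mod $n$, write $\gamma=(\gamma_1,\ldots,\gamma_n)$, where $\gamma_i$ is a path in $a_iC$ from $x_{i-1}$ to $x_i$. Then $x_i\in a_iC\cap a_{i+1}C$, so $s_i=a_i^{-1}a_{i+1}\in S$. We obtain
\begin{align*}
z(\gamma)&=\sum_i \bigl(u_{a_i}(x_i)-u_{a_i}(x_{i-1})\bigr)\\
&=\sum_i \bigl(u_{a_i}(x_i)-u_{a_{i+1}}(x_i)\bigr)=\sum_i\kappa(a_i,s_i).
\end{align*}
The edges $(a_i,s_i)$ form a closed path in $\Delta_S$, so this sum is zero.

\medskip

\noindent {\bf Step 3.} {\it The cocycle $z$ is trivial in $H^1_c(\hat L;\Z)$.}

\medskip

Let $\hat Z=Z\cap\hat L$. Let $R$ be the subgroup of $\pi_1(\hat L)$ generated by all elements that are freely homotopic to loops in $\hat Z$. Since $\hat Z$ is $H$-invariant, $R$ is normal in $\pi_1(L)$. Put $\Gamma=\pi_1(L)/R$, and let $\bar L\to\hat L$ be the cover with fundamental group $R$. Let $\bar Z$ be the preimage of $\hat Z$. Each component of $\bar Z$ maps homeomorphically onto a component of $\hat Z$. In particular $C$ has a homeomorphic lift $\bar C$, which is a component of the preimage of $C$.

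Let $\bar z$ be the cochain on $\bar L$ that copies $z$ on $\bar C$ and is zero elsewhere. If a triangle of $\bar L$ has an edge in $\bar C$, then all of its edges lying over $C$ belong to $\bar C$. Hence $\bar z$ is a finitely supported cocycle.

The component of $\bar Z$ containing $\bar C$ maps homeomorphically into $\hat Z$, carrying $\bar z$ to $z$. The other components miss $\bar C$. By Step 2, $\bar z$ vanishes on every loop in $\bar Z$. The group $\pi_1(\bar L)=R$ is generated by elements freely homotopic to such loops, so $\bar z$ vanishes on every loop in $\bar L$.

By (ii), $d_{\bar z}$ factors through a derivation $\Gamma\to\Z\Gamma$. The map $F_r\to\Gamma$ is not injective, as it kills $\rho_1$. By Lemma \ref{Cut}, the projection of $d_{\bar z}$ to $\Z H$ is inner. Summing $\bar z$ over the fibers of $\bar L\to\hat L$ gives $z$, so by (iii) this projection is $d_z$. Hence $z$ is trivial in $H^1_c(\hat L;\Z)$, and so in $H^1_c(Y';\Z)$.
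\end{proof}

\section{The Proof of Theorem \ref{Endo}}\label{T2}

The following elementary fact is used here and again in \S\ref{T1}.

\begin{remark}\label{Aug}
Suppose $x\in\Z A$ has augmentation 1 and is fixed under left multiplication by a subgroup $A'$ of $A$. Then $A'$ is trivial. Indeed, the coefficients of $x$ are constant on the cosets $A'a$, so $A'$ is finite and its order divides the augmentation of $x$.
\end{remark}

Let $x_1,\ldots,x_n$ generate $G$ and let $I$ be the augmentation ideal of $\Z G$. There is an exact sequence of left modules
$$0\to J\to(\Z G)^n\to I\to 0$$
in which the $i^{th}$ basis element maps to $x_i-1$. The derivation $g\mapsto g-1$ defines a class in $H^1(G;I)$. By hypothesis, $\phi^\ast$ kills the image of this class in $H^2(G;J)$. By the long exact sequence, the derivation $g\mapsto\phi(g)-1$ lifts to $\phi^\ast(\Z G)^n$ up to an inner derivation. Inner derivations also lift. So there are functions $d_1,\ldots,d_n:G\to\Z G$ such that $d_i(gh)=d_i(g)+\phi(g)d_i(h)$ and
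\begin{equation}\label{Eq}
\phi(g)-1=\sum_{i=1}^n d_i(g)(x_i-1)\quad\hbox{for all }g\in G.
\end{equation}

Let $N=\bigcup_k\ker\phi^k$ and $A=G/N$. Write $q$ for the quotient map $G\to A$ and for the induced map of group rings. Since $\phi^{-1}(N)=N$, the endomorphism $\phi$ induces an injective endomorphism $\alpha$ of $A$. Put $\psi=q\phi=\alpha q$, and let $G$ act on $\Z A$ through $\psi$. Each $qd_i$ is a derivation. Let $\omega_i\in H^1(G;\Z A)$ be its class.

Suppose $A$ is not free. Then $A$ contains a critical subgroup $H$, say of rank $r$. Choose $j$ so that the conclusion of Theorem \ref{Thin} holds for each of $\omega_1,\ldots,\omega_n$. Lift the map $F_r\to H\subset A$ to a homomorphism $\mu:F_r\to G$. The finitely many elements $\mu(\rho_1),\ldots,\mu(\rho_j)$ belong to $N$, so they all belong to $\ker\phi^k$ for some $k$. Hence $\phi^k\mu$ induces a homomorphism $\lambda:\pi_1(L_j)\to G$, and
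$$\psi\lambda=\alpha^{k+1}\theta_j.$$
As $\alpha$ is injective, $\ker(\psi\lambda)=\ker\theta_j$. By Theorem \ref{Thin}, each $\lambda^\ast\omega_i$ is zero. So there are elements $b_i\in\Z A$ with
$$qd_i(\lambda(g))=(\psi\lambda(g)-1)b_i\quad\hbox{for all }g\in\pi_1(L_j).$$

Evaluate (\ref{Eq}) at $\lambda(g)$ and apply $q$. The result is
$$(\psi\lambda(g)-1)\Bigl(1-\sum_{i=1}^n b_i\,(q(x_i)-1)\Bigr)=0\quad\hbox{for all }g\in\pi_1(L_j).$$
The second factor has augmentation 1, and it is fixed by the non-trivial group $\alpha^{k+1}(H)$. This contradicts Remark \ref{Aug}.

Thus $A$ is a finitely generated free group. In particular $A$ is finitely presented, so $N$ is the normal closure of a finite subset of $G$. Then $N=\ker\phi^k$ for all large $k$, and $\phi^k(G)\cong A$ is free.

\section{The Proof of Theorem \ref{Main}}\label{T1}

We first translate Theorem \ref{Endo} into a statement about self-maps.

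\begin{theorem}\label{Self}
Suppose $Q$ is a finite connected complex, $n\geq 0$, and $e:Q\to Q$ is a map with $\cd(e)\leq n$. Then some iterate of $e$ is homotopic to a map into $Q^n$.
\end{theorem}
\begin{proof}
After a homotopy, $e$ is cellular and fixes a base vertex. Let $G=\pi_1(Q)$, let $\phi$ be the endomorphism of $G$ induced by $e$, and let $d=\dim Q$. We may assume $d>n$.

Suppose $n\geq 2$. The identity takes $Q^n$ into $Q^n$. Applying Lemma \ref{Obs}(a) with $f=e$ and $l=n+1,\ldots,d$ in turn, we find that $e^{d-n}$ is homotopic to a map taking $Q^d=Q$ into $Q^n$.

Now suppose $n\leq 1$. We claim that for some $k\geq 1$, there is a based map $h:Q\to Q$ that induces $\phi^k$ and has image in $Q^n$.

If $n=0$, then $\phi^\ast$ is zero on $H^1(G;I)=H^1(Q;I)$, where $I$ is the augmentation ideal. So there is $x\in I$ with $\phi(g)-1=(\phi(g)-1)x$ for all $g$. By Remark \ref{Aug}, applied to $1-x$, the group $\phi(G)$ is trivial. We take $k=1$ and $h$ constant.

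If $n=1$, recall that the natural map $H^2(G;B)\to H^2(Q;B)$ is injective for every $\Z G$-module $B$. Hence $\phi$ satisfies the hypothesis of Theorem \ref{Endo}, and $\phi^k(G)$ is free for some $k\geq 1$. Let $T$ be a wedge of circles with fundamental group $\phi^k(G)$. Since $T$ is aspherical, $G\to\phi^k(G)$ is induced by a map $Q\to T$. The inclusion $\phi^k(G)\to G$ is induced by a map $T\to Q$ with image in $Q^1$. Their composite is the required map $h$.

The maps $e^k$ and $h$ induce the same homomorphism, so they are homotopic on $Q^1$. Applying Lemma \ref{Obs}(b) with $f=e$ and $l=2,\ldots,d$ in turn gives $e^{k+d-1}\simeq he^{d-1}$. The last map has image in $Q^n$.
\end{proof}

\begin{remark}
Theorem \ref{Self} shows that $\Fd(X)=c(X)$ also holds when $X$ is the inverse limit of a single self-map of a finite connected complex. Such a continuum need not be movable.
\end{remark}

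Let $X$ be a movable continuum, written as an inverse limit as in Definition \ref{Defs}. We know $c(X)\leq \Fd(X)$. So it suffices to assume $c(X)\leq n$ for an integer $n$, and to prove $\Fd(X)\leq n$.

Given $i$, let $j$ be the index provided by movability. Choose $k\geq j$ with $\cd(p_{jk})\leq n$, and then choose $r:X_j\to X_k$ with $p_{ik}r\simeq p_{ij}$. The map
$$e=p_{jk}r:X_j\to X_j$$
satisfies $\cd(e)\leq n$ and $p_{ij}e=p_{ik}r\simeq p_{ij}$. It follows that $p_{ij}\simeq p_{ij}e^t$ for every $t\geq 1$. By Theorem \ref{Self}, some $e^t$ is homotopic to a map into $X_j^n$. By cellular approximation, $p_{ij}$ is then homotopic to a map into $X_i^n$. Hence $\Fd(X)\leq n$, and Theorem \ref{Main} is proved.

\end{document}
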